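\documentclass{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm, cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Wo}{\mathring W}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bu}{{\mathbf u}}

\title{Smoothness of generalized solutions for higher-order nonlocal elliptic
problems with arbitrary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
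Strongly elliptic differential-difference equations of order $2m$, and the
problems of Bitsadze--Samarskii type equivalent to them, are considered in bounded
piecewise smooth domains in $\bbR^n$. The shifts are arbitrary, so the orbit of the
boundary may be dense. The $m$th derivatives of every generalized solution of the
equation are shown to be special functions of bounded variation. Every generalized
solution of the nonlocal problem belongs to $W_q^{m+1}$ for some $q>1$, and no
fixed $q>1$ serves all problems. For symmetric equations in convex domains,
solutions belong to $W_2^{m+s}$ for all $s<1/2$, unless the size of the domain lies
in a set of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

The problem posed by Bitsadze and Samarskii~\cite{BitzSam} in 1969 can be written,
after the boundary conditions are made homogeneous, as
\begin{equation}\label{eqBS}
\begin{gathered}
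-\Delta w=f\quad\text{in } G=(-1,1)\times(0,1),\\
w(1,x_2)=w(0,x_2),\qquad w=0\quad\text{on the other three sides}.
\end{gathered}
\end{equation}
The substitution $w(x)=Ru(x)=u(x)+u(x_1-1,x_2)$, where $u$ vanishes outside $G$,
turns~\eqref{eqBS} into the Dirichlet problem for the differential-difference
equation $-\Delta Ru=f$. Skubachevskii developed the theories of nonlocal
boundary-value problems and of elliptic differential-difference equations together
with this link between them~\cite{SkJDE,SkMs86,SkBook,SkUMN}.

In both theories, generalized solutions can fail to be smooth when all the data are
smooth. Their derivatives can jump across the shifted copies of $\partial G$ and
have power singularities where these copies meet. If the shifts are commensurable,
the copies cut $G$ into subdomains, and smoothness is preserved inside the
subdomains~\cite{SkJDE,SkBook}. For equations of order $2m$ with general nonlocal
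conditions in plane domains, Gurevich~\cite{Gur} obtained necessary and sufficient
conditions for all generalized solutions to belong to $W_2^{2m}$. They are stated
in terms of an operator pencil attached to a finite orbit of conjugation points.

These results rely on the finiteness of orbits, a property which an arbitrarily
small change of the shifts can destroy. With incommensurable shifts, smoothness can
fail on a dense set even on an interval (see~\cite[Sec.~3]{SkBook}). Ivanova
studied strong ellipticity for such shifts~\cite{Iv16}. She also treated smoothness
and the reduction to nonlocal conditions when the orbit of the boundary remains
finite~\cite{Iv19a,Iv19b}, and considered infinite orbits in~\cite{Iv23}.
Interpolation gives a small unspecified gain of smoothness for coercive problems
(cf.~\cite{AgrSel}). Apart from this, we know of no general smoothness theorem for
infinite orbits.

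Here we prove such a theorem for {\it arbitrary shifts, any order, and any
dimension}. It requires no assumption on the orbits, on the way the shifted
boundaries meet, or on the spectrum of any pencil.

For an example, let $G$ be a disk of radius $t$ and let
\begin{equation}\label{eqEx}
-\Delta Ru=f\ \ \text{in } G,\qquad
Ru(x)=u(x)+\varepsilon\sum_{i=1}^3\bigl(u(x+h_i)+u(x-h_i)\bigr),
\end{equation}
where $u=0$ outside $G$, $h_1=(1,0)$, $h_2=(0,1)$, $h_3=(\sqrt2,\sqrt3)$, and
$0<\varepsilon<1/6$. The shifted circles cross at a dense set of points and at
arbitrarily small angles, so no subdomains are left. Nevertheless, for every $t$
and every $f\in L_2(G)$, the second derivatives of $u$ are finite measures. Each is
the sum of a function from $L_q$, $q>1$, and of an exponentially convergent series
of single layers on the circles. The function $w=Ru$ solves a nonlocal problem
whose conditions may have infinitely many terms, and $w\in W_q^2(G)$. For almost
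every $t$, we also have $u\in W_2^{1+s}$ for all $s<1/2$.

Section~\ref{secSetting} contains the setting and an approximation of $u$ by
solutions of finite local systems. The main result, Theorem~\ref{thMain}, is proved
in Sec.~\ref{secMain}. There we also show that, for smooth data, $u$ has Taylor
expansions of all orders outside a set of dimension $n-1$. In
Sec.~\ref{secNonlocal} we extend the link with nonlocal boundary conditions to
arbitrary shifts and prove that $w\in W_q^{m+1}(G)$. Section~\ref{secL2} deals with
the scale $W_2^{m+s}$. In Sec.~\ref{secViolation} we show that $q$ may have to be
arbitrarily close to~$1$ and that the exceptional domains of Sec.~\ref{secL2} do
occur. Standard facts are listed in the Appendix. In one respect our setting is
narrower than that of~\cite{Gur}: the transformations are translations, and the
nonlocal conditions are those generated by difference operators.

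Several of the tools are known. Passing to a system indexed by an orbit is
standard~\cite{SkBook,AntLeb}, and the exponential weights are those of Combes and
Thomas~\cite{CT}. Comparison with a layered medium, in which tangential derivatives
and fluxes are continuous, comes from the theory of composite
materials~\cite{CKV,LV,LN,DX}, where the interfaces are not allowed to cross.
Bounded variation of the gradient in a problem with one interface appears
in~\cite{Muller}. In Sec.~\ref{secL2} we use Savar\'e's translation
argument~\cite{Savare}. The main new step is Theorem~\ref{thModel}, an estimate for
$K$ boundaries in arbitrary mutual position whose constant is polynomial in $K$.

\section{Differential-Difference Equations in Bounded Domains}\label{secSetting}

\subsection{Statement of the Problem}

Let $n\ge2$, $m\ge1$, and let $G\subset\bbR^n$ be a bounded Lipschitz domain. We
use two properties of such domains at small scales $r$. First, a ball of radius $r$
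centered in $\overline G$ (outside $G$) has a fixed proportion of its volume in $G$
(respectively, outside $\overline G$). Second, a subset of $\partial G$ of diameter
$r$ lies in a connected subset of $\partial G$ of diameter at most $Cr$.

We write $W^s=W_2^s$ and denote by $\|\cdot\|_s$ the norm in $W^s(\bbR^n)$.
Functions from $\Wo^k(G)$, the closure of $C_0^\infty(G)$ in $W^k$, are extended by
zero. They are exactly the functions from $W^k(\bbR^n)$ that vanish a.e.\ outside
$G$. The antidual space is $W^{-k}(G)$. By $\nabla^ku$ we denote the tensor of
$k$th derivatives, and by $dS$ the $(n-1)$-dimensional Hausdorff measure. Vectors
carry the Euclidean norm and matrices the operator norm. We put
$$
[v]_{B,p}=\Bigl(\frac1{|B|}\int_B|v|^p\,dx\Bigr)^{1/p},\qquad [v]_B=[v]_{B,2}.
$$

Let $M\subset\bbR^n$ be an arbitrary finite set; we may assume that $0\in M=-M$.
Let $a_{\alpha\beta h}$ be bounded complex-valued Lipschitz functions on $\bbR^n$.
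Consider the problem
\begin{equation}\label{eqProblem}
\sum_{h\in M}\sum_{|\alpha|,|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha
\bigl(a_{\alpha\beta h}(x)\,\partial^\beta u(x+h)\bigr)=f(x)\quad(x\in G),
\qquad u\in\Wo^m(G).
\end{equation}
Its sesquilinear form is $\fa=\sum_{h\in M}\fa_h$, where
$$
\fa_h(u,v)=\sum_{|\alpha|,|\beta|\le m}\int a_{\alpha\beta h}(x)\,
\partial^\beta u(x+h)\,\overline{\partial^\alpha v(x)}\,dx .
$$
The following condition is the usual definition of strong
ellipticity~\cite{SkBook}. It is assumed everywhere below.

\begin{condition}\label{condGarding}
There are $c_1,c_2>0$ such that $\Re\fa(v,v)\ge c_1\|v\|_m^2-c_2\|v\|_0^2$ for all
$v\in\Wo^m(G)$.
\end{condition}

The next condition is imposed only where it is mentioned.

\begin{condition}\label{condSurf}
The boundary $\partial G$ is contained in the union of finitely many compact $C^2$
hypersurfaces without boundary.
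\end{condition}

It holds for $C^2$ domains, cylinders over them, Lipschitz polyhedra, and the plane
domains with angles considered in~\cite{Gur}.

\begin{definition}
A function $u\in\Wo^m(G)$ is a {\em generalized solution} of
problem~\eqref{eqProblem} if $\fa(u,v)=\langle f,v\rangle$ for all $v\in\Wo^m(G)$.
\end{definition}

We always take $f\in W^{1-m}(G)$, which includes $f\in L_2(G)$, and we put
$$
E=\|f\|_{W^{1-m}(G)}+\|u\|_0 .
$$
By Condition~\ref{condGarding}, $\|u\|_m\le CE$.

Let $\Gamma$ be the additive group generated by $M$, and let $\varkappa$ be its
rank. Denote by $\ell(g)$ the least number of elements of $M$ whose sum is $g$,
with $\ell(0)=0$. Set
$$
\Gamma_N=\{g\in\Gamma:\ \ell(g)\le N\},\qquad
\Sigma_N=\bigcup_{g\in\Gamma_N}(\partial G-g),\qquad
\Sigma=\bigcup_{N\ge1}\Sigma_N .
$$
The set $\Gamma_N$ has at most $CN^\varkappa$ elements. We call $\Sigma$ the
{\em orbit of the boundary}.

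\subsection{Model Systems}

\begin{definition}\label{defModel}
Let $G_1,\dots,G_K$ be arbitrary translates of $G$, not necessarily distinct, and
let $\cV=\prod_k\Wo^m(G_k)$. Consider the form
$$
\fb(U,V)=\sum_{|\alpha|,|\beta|\le m}\int
\bigl(A_{\alpha\beta}(x)\partial^\beta U,\partial^\alpha V\bigr)\,dx .
$$
Suppose that the norms and the Lipschitz constants of the $K\times K$ matrices
$A_{\alpha\beta}$ are at most $\Lambda$ and that
$\Re\fb(V,V)\ge\Lambda^{-1}\|V\|_m^2$ on $\cV$. For $F\in\prod_kW^{1-m}(G_k)$, the
problem
$$
U\in\cV,\qquad \fb(U,V)=\langle F,V\rangle\quad\forall V\in\cV
$$
is called a {\em model system of size $K$ with constant $\Lambda$}.
\end{definition}

In statements about model systems, constants depend only on $n$, $m$, $G$, and
$\Lambda$. They do not depend on $K$ or on the positions of the domains $G_k$.

Let $\fb_0$ be the part of $\fb$ with $|\alpha|=|\beta|=m$. The solution of a model
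system satisfies
\begin{equation}\label{eqReduced}
\fb_0(U,V)=\int(H,\nabla^mV)\,dx\quad\forall V\in\cV,\qquad
\|U\|_m+\|H\|_1\le C\|F\|
\end{equation}
with some $H\in W^1(\bbR^n)$. Indeed, the terms of $\fb$ with $|\alpha|=m>|\beta|$
already have this form. The terms with $|\alpha|<m$, together with $F$, define a
functional on $\prod_k\Wo^{m-1}(G_k)$, which equals $\int(F',\nabla^{m-1}V)\,dx$
for some $F'\in\prod_kL_2(G_k)$. On $G_k$, each entry of $F'_k$ is the divergence
of a field from $W^1(\bbR^n)$, namely of the gradient of its Newtonian potential
multiplied by a cut-off function. It remains to integrate by parts.

Now consider vectors $U=(U_g)_{g\in\Gamma}$ with $U_g\in\Wo^m(G-g)$. Let $\cV_N$ be
the space of those with $U_g=0$ for $g\notin\Gamma_N$. For $V\in\cV_N$, put
$$
\ba(U,V)=\sum_{g\in\Gamma}\sum_{h\in M}\sum_{|\alpha|,|\beta|\le m}\int
a_{\alpha\beta h}(x+g)\,\partial^\beta U_{g+h}(x)\,
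\overline{\partial^\alpha V_g(x)}\,dx .
$$
This form contains no shifts of the argument. Its matrix coefficients have a fixed
finite number of diagonals, so their norms and Lipschitz constants are bounded
independently of $N$. If $u$ is a generalized solution of~\eqref{eqProblem}, then
$\bu=(u(\cdot+g))_{g\in\Gamma}$ satisfies
\begin{equation}\label{eqLift}
\ba(\bu,V)=\sum_g\langle f,V_g(\cdot-g)\rangle\qquad\forall V\in\cV_N .
\end{equation}

\begin{lemma}\label{lLift}
There are $c,\lambda>0$ such that $\Re\ba(V,V)+\lambda\|V\|_0^2\ge c\|V\|_m^2$ for
all $N$ and all $V\in\cV_N$.
\end{lemma}
\begin{proof}
For a character $\chi$ of the discrete group $\Gamma$, set
$v_\chi=\sum_g\overline{\chi(g)}\,V_g(\cdot-g)\in\Wo^m(G)$ and
$\fa^\chi=\sum_h\chi(h)\fa_h$. By the orthogonality of characters,
$$
\ba(V,V)=\int\fa^\chi(v_\chi,v_\chi)\,d\chi,\qquad
\|V\|_k^2=\int\|v_\chi\|_k^2\,d\chi,
$$
where $d\chi$ is the normalized Haar measure. So it suffices to prove the
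inequality of Condition~\ref{condGarding} for $\fa^\chi$, uniformly in $\chi$.

If $\chi(g)=e^{i\xi\cdot g}$, $\xi\in\bbR^n$, then
$$
|\fa^\chi(v,v)-\fa(e^{i\xi\cdot x}v,e^{i\xi\cdot x}v)|\le C_\xi\|v\|_m\|v\|_{m-1},
$$
whence $\Re\fa^\chi(v,v)\ge\frac12c_1\|v\|_m^2-C'_\xi\|v\|_0^2$. Such characters
form a dense subgroup of the compact dual group, since no $g\ne0$ is annihilated by
all of them. Hence every form $\fa^\chi$ is within $c_1/4$, in the norm of forms on
$\Wo^m(G)$, of one of finitely many forms of this kind.
\end{proof}

Put $\bb(U,V)=\ba(U,V)+\lambda\int(U,V)\,dx$ and
$$
\varphi(g)=\sigma\bigl(N-\ell(g)\bigr),\qquad
\bb_\varphi(U,V)=\bb(e^{-\varphi}U,e^{\varphi}V).
$$
The coefficients of $\bb_\varphi$ are those of $\bb$ multiplied by factors between
$e^{-\sigma}$ and $e^\sigma$. We fix $\sigma>0$ so small that $\bb_\varphi$ is
coercive on $\cV_N$ uniformly in $N$.

Let $U^N\in\cV_N$ be the solution of the model system
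\begin{equation}\label{eqUN}
\bb(U^N,V)=\sum_g\langle f+\lambda u,V_g(\cdot-g)\rangle\qquad\forall V\in\cV_N .
\end{equation}
The norm of its right-hand side is at most $CN^{\varkappa/2}E$. Denote by $u_N$ the
component of $U^N$ with $g=0$.

\begin{lemma}\label{lApprox}
\begin{enumerate}
\item $\|u-u_N\|_m\le CN^{\varkappa/2}e^{-\sigma N}E$.
\item The function $e^{\sigma N}(u_{N+1}-u_N)$ is a component of the solution of a
model system of size at most $CN^\varkappa$, with $\|F\|\le CN^{\varkappa/2}E$ and
with $\Lambda$ independent of $N$. Its domains are of the form $G-g$,
$g\in\Gamma_{N+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be either $\bu$ or $U^{N+1}$. Let $X'$ and $X''$ be the parts of $X$ with
$\ell(g)\le N$ and $\ell(g)=N+1$, respectively. Then
$\bb(X'-U^N,V)+\bb(X'',V)=0$ for $V\in\cV_N$. The second term involves only the
components $V_g$ with $\ell(g)=N$, and $\varphi(g)=0$ for these. Replacing $V$ by
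$e^\varphi V$, we see that $Y=e^\varphi(X'-U^N)$ satisfies
\begin{equation}\label{eqY}
\bb_\varphi(Y,V)+\bb(X'',V)=0\qquad\forall V\in\cV_N .
\end{equation}
Thus $\|Y\|_m\le C\|X''\|_m$. For $X=\bu$, this gives assertion~1.

Let $X=U^{N+1}$. By~\eqref{eqUN} and~\eqref{eqY}, the pair $(X,\eta Y)$ solves the
system on $\cV_{N+1}\times\cV_N$ with the form
$$
\bigl((X,\widetilde Y),(\widetilde V,V)\bigr)\mapsto
\bb(X,\widetilde V)+\bb_\varphi(\widetilde Y,V)+\eta\,\bb(X'',V)
$$
and the right-hand side of~\eqref{eqUN} for $N+1$. For a small fixed $\eta>0$, this
form is coercive uniformly in $N$. Dividing the solution by $\eta$ gives
assertion~2.
\end{proof}

\section{Smoothness of Generalized Solutions for Arbitrary Shifts}\label{secMain}

\subsection{Statement of the Main Result}

\begin{theorem}\label{thMain}
Let Conditions~$\ref{condGarding}$ and~$\ref{condSurf}$ hold. Then there are $q>1$
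and $c,C>0$, depending only on the operator and on $G$, with the following
property. For every generalized solution $u$ of problem~\eqref{eqProblem} with
$f\in W^{1-m}(G)$ and every $|\alpha|=m+1$, the distribution $\partial^\alpha u$ on
$\bbR^n$ is a finite measure of the form
$$
\partial^\alpha u=v_\alpha\,dx+j_\alpha\,dS|_\Sigma ,
$$
where
$$
\|v_\alpha\|_{L_q(\bbR^n)}+\int_\Sigma|j_\alpha|\,dS\le CE,\qquad
\int_{\Sigma\setminus\Sigma_N}|j_\alpha|\,dS\le Ce^{-cN}E .
$$
In particular, $\nabla^mu$ belongs to the space $SBV(\bbR^n)$ of special functions
of bounded variation.
\end{theorem}

We deduce this from the corresponding result for model systems.

\begin{theorem}\label{thModel}
Let Condition~$\ref{condSurf}$ hold. There are $q>1$ and $C$, depending only on
$n$, $m$, $G$, and $\Lambda$, such that the solution of any model system of size
$K$ with constant $\Lambda$ satisfies, for $|\alpha|=m+1$,
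$$
\partial^\alpha U=v_\alpha\,dx+j_\alpha\,dS|_{\bigcup_k\partial G_k},\qquad
\|v_\alpha\|_{L_q}+\int|j_\alpha|\,dS\le CK^C\|F\| .
$$
\end{theorem}

The plan is as follows. Where the boundaries are nearly parallel, $U$ is close to
the solution of a layered problem. The part of a boundary on which they are not
nearly parallel at scale $r$ has measure $O(r^{1-2\tau})$, with $\tau$ as small as
we wish. This is small enough to be compensated by the inclusion
$\nabla^mU\in L_p$, $p>2$.

\subsection{Local Estimates for Model Systems}

Let $U$ satisfy~\eqref{eqReduced}, and put $Z=\nabla^mU$. Denote by $\fb_y$ the
form $\fb_0$ with coefficients frozen at $y$. By Friedrichs' inequality, there is
$r_0>0$ such that
\begin{equation}\label{eqLocCoerc}
\Re\fb_0(V,V)\ge c\|\nabla^mV\|_0^2,\qquad \Re\fb_y(V,V)\ge c\|\nabla^mV\|_0^2
\end{equation}
for all $y$ and all $V\in\cV$ supported in the ball $B_{r_0}(y)$. A radius is
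called {\em small} if it is below a threshold depending only on $n,m,G,\Lambda$.
The first lemma is a version of Meyers' estimate~\cite{Meyers}.

\begin{lemma}\label{lMeyers}
There is $p>2$ such that $[Z]_{B_0,p}\le C([Z]_{2B_0}+r[\nabla H]_{2B_0})$ for
every ball $B_0$ of small radius $r$. In particular, $\|Z\|_{L_p}\le C\|F\|$.
\end{lemma}
\begin{proof}
Let $B$ be a ball of small radius $s$. If $2B\subset G_k$, let $\pi_k$ be the
polynomial of degree less than $m$ such that all derivatives of $U_k-\pi_k$ of
order less than $m$ have zero mean over $2B$. Otherwise, let $\pi_k=0$; in this
case $U_k$ vanishes on a fixed proportion of $4B$. Put $p_0=2n/(n+2)$. We apply the
Sobolev--Poincar\'e inequality to each component and sum the squares by Minkowski's
inequality:
$$
L:=\sum_{j<m}s^{j-m}[\nabla^j(U-\pi)]_{2B}\le C[Z]_{4B,p_0}.
$$
Take a real $\eta\in C_0^\infty(2B)$ with $\eta=1$ on $B$ and
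$|\nabla^j\eta|\le Cs^{-j}$. Apply~\eqref{eqLocCoerc} to $\eta(U-\pi)$ and
use~\eqref{eqReduced} with $V=\eta^2(U-\pi)$. By Leibniz' formula,
$$
[Z]_B^2\le C\bigl([Z]_{2B}+L\bigr)\bigl(L+[H-H^0]_{2B}\bigr)
$$
for any constant $H^0$. Hence, for every $\theta>0$,
$$
[Z]_B^2\le\theta[Z]_{4B}^2+C_\theta\bigl([Z]_{4B,p_0}^2+[H-H^0]_{4B}^2\bigr).
$$
Covering $B$ by smaller balls, we can replace $4B$ by $2B$. Let $H^0$ be the mean
of $H$ over $2B_0$. Lemma~\ref{lAppGehring} with $p_1=2n/(n-1)$ and the
Sobolev--Poincar\'e inequality for $H$ give the first assertion. The second follows
by summation over balls of a fixed radius.
\end{proof}

Fix a point $y$ and a unit vector $\nu$. Introduce orthonormal coordinates $(x',t)$
with origin $y$ and with the $t$-axis along $\nu$. We use the same notation for the
coefficients in these coordinates. Put
$$
Q_r=\{|x'|<r,\ |t|<r\},\qquad [v]_r=[v]_{Q_r},\qquad \beta^*=(0,\dots,0,m).
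$$
For a vector function $V$, define the flux $\Phi_k$ and the vector $\Theta_k$ by
$$
\Phi_k(V)=\Bigl(\sum_{|\beta|=m}A_{\beta^*\beta}(y)\,\partial^\beta V\Bigr)_k,
\qquad
\Theta_k(V)=\bigl(\Phi_k(V),\ (\partial^\beta V_k)_{|\beta|=m,\ \beta\ne\beta^*}\bigr).
$$
Clearly, $\sum_k|\Theta_k(V)|^2\le C|\nabla^mV|^2$.

Let $I(x)=\{k:x\in G_k\}$, and let $x\in B_{r_0}(y)$ lie on none of the boundaries.
Testing~\eqref{eqLocCoerc} with functions supported near $x$ and oscillating
rapidly in $t$, we obtain $\Re(A_{\beta^*\beta^*}(y)z,z)\ge c|z|^2$ for all vectors
$z$ supported in $I(x)$. So the derivatives $\partial_t^mV_k$ can be recovered from
the vectors $\Theta_k$. More precisely, if $I\subset I(x)$ and $\nabla^mV_k(x)=0$
for $k\notin I$, then
\begin{equation}\label{eqRecover}
\nabla^mV(x)=T_I\bigl(\Theta_k(V)(x)\bigr)_{k\in I},\qquad\|T_I\|\le C,
\end{equation}
where the linear map $T_I$ depends on $I$ but not on $x$ or $V$. Set
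$$
\osc(s)^2=\sum_k\inf_{z_k}\frac1{|Q_s|}\int_{Q_s\cap G_k}|\Theta_k(U)-z_k|^2\,dx,
$$
the infimum being taken over constant vectors. Note that $\osc(s)\le C[Z]_s$.

\begin{definition}
The cylinder $Q_r$ is {\em $\delta$-layered} if for every $k$ there is a set
$J_k\subset\bbR$, which is empty, the whole line, or an open half-line, such that
$$
Q_r\cap\{t\in J_k\}\ \subset\ Q_r\cap G_k\ \subset\ \{\dist(t,J_k)<\delta r\}.
$$
\end{definition}

The boundaries may cross in a layered cylinder, and the endpoints of the sets $J_k$
may be arbitrarily close to one another.

\begin{lemma}\label{lLayer}
Let $r$ be small, $K\delta\le1/100$, and let $Q_r$ be $\delta$-layered. Put
$$
\varepsilon=(K\delta)^{1/2-1/p}+r,\qquad D=\varepsilon[Z]_r+r[\nabla H]_r .
$$
Then, for $0<s\le r/32$,
\begin{align*}
[Z]_s&\le C[Z]_r+C(r/s)^{n/2}D,\\
\osc(s)&\le C(s/r)^{1/2}[Z]_r+C(r/s)^{n/2}D .
\end{align*}
\end{lemma}
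\begin{proof}
1. {\em Comparison with a layered problem.} If $J_k$ is a half-line with endpoint
$t_k$, take a smooth function $\zeta_k(t)$ that vanishes outside $J_k$, equals $1$
at the points of $J_k$ with $|t-t_k|\ge\delta r$, and satisfies
$|\zeta_k^{(j)}|\le C(\delta r)^{-j}$. For the other $k$, put $\zeta_k=1$. Write
$\zeta U=(\zeta_kU_k)$.

In $Q_r$, the function $(1-\zeta_k)U_k$ is supported in the slab
$|t-t_k|\le\delta r$, and $U_k$ vanishes on one side of this slab. Let $\Pi$ be the
union of the slabs, so that $|\Pi\cap Q_r|\le CK\delta|Q_r|$. Friedrichs'
inequality in the variable $t$, H\"older's inequality, and Lemma~\ref{lMeyers} give
$$
[\nabla^m(U-\zeta U)]_{r/4}\le C|Q_r|^{-1/2}\|Z\|_{L_2(\Pi\cap Q_{r/2})}
\le C(K\delta)^{1/2-1/p}[Z]_{Q_{r/2},p}\le CD .
$$

The space $\cV'=\prod_k\Wo^m(Q_{r/4}\cap\{t\in J_k\})$ is contained in $\cV$. Hence
$\fb_y$ is coercive on it, and there is $w\in\cV'$ such that $V=\zeta U+w$
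satisfies
\begin{equation}\label{eqV}
\fb_y(V,\psi)=0\qquad\forall\psi\in\cV'.
\end{equation}
If $H^0$ is the mean of $H$ over $Q_r$, then
$$
\fb_y(w,w)=\fb_y(U-\zeta U,w)+(\fb_0-\fb_y)(U,w)-\int(H-H^0,\nabla^mw)\,dx .
$$
Therefore $[\nabla^mw]_{r/4}\le CD$, and
\begin{equation}\label{eqU-V}
[\nabla^m(U-V)]_{r/4}\le CD,\qquad L:=[\nabla^mV]_{r/4}\le C([Z]_r+D).
\end{equation}

2. {\em Tangential derivatives of $V$.} In this step and the next we rescale to
$r=1$. From each component with $J_k\supset(-1/8,1/8)$, subtract a suitable
polynomial of degree less than $m$. The other components vanish on a fixed
proportion of $Q_{1/4}$. By Poincar\'e's inequality, we obtain a function
$\widetilde V$ with $\nabla^m\widetilde V=\nabla^mV$ and
$\|\widetilde V\|_{W^m(Q_{1/8})}\le CL$. It satisfies~\eqref{eqV}, and
$\eta\widetilde V\in\cV'$ for real $\eta\in C_0^\infty(Q_{1/8})$.

By Leibniz' formula and one integration by parts,
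$$
|\fb_y(\eta\widetilde V,\psi)|=
|\fb_y(\eta\widetilde V,\psi)-\fb_y(\widetilde V,\eta\psi)|
\le C_\eta\|\widetilde V\|_{W^{m-1}(Q_{1/8})}\|\psi\|_m\qquad(\psi\in\cV').
$$
Taking $\psi=\eta\widetilde V$, we get
$\|\eta\widetilde V\|_m\le C_\eta\|\widetilde V\|_{W^{m-1}(Q_{1/8})}$. The same
estimate holds, in smaller cylinders, for difference quotients with respect to
$x'$. By induction,
\begin{equation}\label{eqTang}
\|\nabla_{x'}^j\nabla^mV\|_{L_2(Q_{1/16})}\le C_jL,\qquad j=0,1,\dots
\end{equation}

3. {\em Normal derivatives of $V$.} Consider the indices $k$ for which $J_k$ meets
$(-1/32,1/32)$. For them, the interval $J_k'=J_k\cap(-1/16,1/16)$ has length at
least $1/32$. If $|\beta|=m$ and $\beta\ne\beta^*$, then
$\partial_t\partial^\beta V_k$ is a tangential derivative of an entry of
$\nabla^mV_k$. Further, by~\eqref{eqV},
$$
\partial_t^m\Phi_k(V)=\sum_{j<m}\partial_t^j\Xi_{kj}\qquad(t\in J_k'),
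$$
where $\Xi_{kj}$ is a sum of tangential derivatives of the $k$th components of the
vectors $A_{\alpha\beta}(y)\partial^\beta V$. So $\Phi_k(V)$ is the sum of the
$(m-j)$-fold primitives of $\Xi_{kj}$ with respect to $t$ and of a polynomial in
$t$ of degree less than $m$. Since $|J_k'|\ge1/32$, the coefficients of this
polynomial are bounded by the $L_2(J_k')$-norms of $\Phi_k(V)$ and $\Xi_{kj}$. We
apply this to functions of $t$ with values in $\mathcal X=W^n(\{|x'|<1/16\})$ and
use~\eqref{eqTang}:
$$
\sum_k\|\Theta_k(V)\|_{W^1(J_k';\mathcal X)}^2\le CL^2 .
$$

Since $\mathcal X\subset C^1$, the functions $\Theta_k(V)$ are H\"older continuous
with exponent $1/2$. In the original scale, there are numbers $L_k$ with
$\sum L_k^2\le CL^2$ such that
\begin{equation}\label{eqHolder}
|\Theta_k(V)(x)|\le L_k,\qquad
|\Theta_k(V)(x)-\Theta_k(V)(\tilde x)|\le L_k\bigl(|x-\tilde x|/r\bigr)^{1/2}
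\end{equation}
for $x,\tilde x\in Q_{r/32}\cap\{t\in J_k\}$. By~\eqref{eqRecover} with
$I=\{k:t\in J_k\}$, we have $|\nabla^mV|\le CL$ a.e.\ in $Q_{r/32}$. Together
with~\eqref{eqU-V}, this proves the first inequality of the lemma.

4. Let $z_k$ be the value of $\Theta_k(V)$ at a point of $Q_s\cap\{t\in J_k\}$, and
let $z_k=0$ if this set is empty. On this set we use~\eqref{eqHolder}. The rest of
$Q_s\cap G_k$ has measure at most $C\delta(r/s)|Q_s|$, and
$|\Theta_k(V)-z_k|\le CL$ there. Summing over $k$, we find
$$
\osc(s)\le C(s/r)^{1/2}L+C(K\delta r/s)^{1/2}L+C[\nabla^m(U-V)]_s .
$$
The second inequality follows from~\eqref{eqU-V}, because
$(K\delta)^{1/2}\le\varepsilon\le2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thModel} and~\ref{thMain}}

Let Condition~\ref{condSurf} hold. Then $\bigcup_k\partial G_k$ is covered by at
most $CK$ hypersurfaces $S_i$, each of which is a translate of one of finitely many
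fixed ones. Let $\nu(y)$ be a continuous unit normal to $S_i$. For $y\in S_i$, the
notation $Q_r$, $[\,\cdot\,]_r$, and $\osc$ refers to the pair $y$, $\nu(y)$.

Since $p'=p/(p-1)<2$, we can fix $\tau\in(0,1/4)$ such that
\begin{equation}\label{eqTau}
p'/2<1-2\tau .
\end{equation}
Choose $C_0$ so that, for small $r$, each set $\partial G_k\cap B_{3r}(y)$ lies in
a connected subset of $\partial G_k\cap B_{C_0r}(y)$. We call $r$ {\em bad} for
$y\in S_i$ if there are $j$ and $\tilde y\in S_j$ such that $|\tilde y-y|\le C_0r$
and the angle between the tangent planes $T_yS_i$ and $T_{\tilde y}S_j$ is at least
$r^\tau$.

\begin{lemma}\label{lGeom}
Let $r$ be small.
\begin{enumerate}
\item The set of points $y\in S_i$ for which $r$ is bad has surface measure at most
$CKr^{1-2\tau}$.
\item If $r$ is not bad for $y$, then $Q_r$ is $\delta$-layered with
$\delta=Cr^\tau$.
\end{enumerate}
\end{lemma}
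\begin{proof}
1. Fix $j$ and put $\theta=r^\tau$. The signed distance $d_j$ to $S_j$ is of class
$C^2$ in a neighborhood of $S_j$ of fixed width. Cover $S_i$ by $O(\theta^{1-n})$
patches, each a graph over a cube of side $c\theta$ in a tangent plane, with $c$
small. Suppose that a patch contains a point for which $r$ is bad because of $S_j$.
At this point the gradient of $d_j|_{S_i}$ has length at least
$\sin\theta-Cr\ge\theta/2$. Hence the derivative of $d_j$ along one of the
coordinates of the cube has modulus at least $\theta/(4n)$ on the whole patch. All
points for which $r$ is bad because of $S_j$ satisfy $|d_j|\le C_0r$. By Fubini's
theorem, those in the patch form a set of measure at most $C\theta^{n-2}r/\theta$.
Summation over the patches and over $j$ gives $CKr\theta^{-2}$.

2. If $\partial G_k$ does not meet $Q_r$, take $J_k=\varnothing$ or $J_k=\bbR$.
Suppose that $\tilde y\in\partial G_k\cap Q_r$. Since $r$ is not bad, the
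projection of each set $S_j\cap B_{C_0r}(y)$ onto the $t$-axis lies in an interval
of length $Cr^{1+\tau}$. The set $\partial G_k\cap Q_{2r}$ lies in a connected set
covered by a bounded number of these sets. Hence it lies in a single slab
$t_1\le t\le t_2$ with $t_2-t_1<Cr^{1+\tau}$. Each of the sets
$Q_{2r}\cap\{t<t_1\}$ and $Q_{2r}\cap\{t>t_2\}$ is either contained in $G_k$ or
disjoint from it. Both $G_k$ and its complement fill a fixed proportion of
$B_r(\tilde y)\subset Q_{2r}$, so exactly one of the two sets is contained in
$G_k$. Take $J_k=(-\infty,t_1)$ or $J_k=(t_2,\infty)$ accordingly.
\end{proof}

Put $r_*=cK^{-1/\tau}$ with $c$ small, and call the numbers $2^{-j}r_*$,
$j=0,1,\dots$, {\em dyadic}. If $r\le r_*$ is not bad for $y$, then
Lemma~\ref{lLayer} applies, and
\begin{equation}\label{eqEps}
\varepsilon\le2(r/r_*)^\omega,\qquad\omega=\tau(1/2-1/p)<1/4 .
\end{equation}
For $y\in S_i$, let $\rho(y)$ be the largest dyadic number such that no dyadic
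$r\le\rho(y)$ is bad for $y$, and let $\rho(y)=0$ if there is none. By
Lemma~\ref{lGeom}, the set $\{\rho<r\}$ has measure at most $CKr^{1-2\tau}$ for
dyadic $r$. Thus $\rho>0$ a.e.\ on $S_i$, and
\begin{equation}\label{eqRho}
\int_{S_i}\rho^{-\mu}\,dS\le C_\mu K^C\qquad(0<\mu<1-2\tau).
\end{equation}

Define the following functions on $S_i$:
$$
X(y)=\sup_{s\le1}s^{1/2}[Z]_s,\qquad Y(y)=\sup_{s\le1}s^{3/4}[\nabla H]_s,\qquad
\Psi=\rho^{-1/2}X+Y .
$$
By Fubini's theorem, $\int_{S_i}[v]_{B_{2s}(y),1}\,dS(y)\le Cs^{-1}\|v\|_{L_1}$. We
bound the suprema by sums over $s=2^{-j}$ and obtain
\begin{equation}\label{eqXY}
\begin{aligned}
\int_{S_i}X^p\,dS&\le C\sum_{j\ge0}2^{-j(p/2-1)}\|Z\|_{L_p}^p\le C\|F\|^p,\\
\int_{S_i}Y^2\,dS&\le C\sum_{j\ge0}2^{-j/2}\|\nabla H\|_0^2\le C\|F\|^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lDecay}
Let $y\in S_i$, $\rho=\rho(y)>0$, and $0<\vartheta\le\omega/(8n)$. Then
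$$
[Z]_s\le C\Psi(y),\qquad\osc(s)\le C(s/\rho)^\vartheta\Psi(y)\qquad(0<s\le1).
$$
\end{lemma}
\begin{proof}
If $s/\rho$ is bounded below, both estimates follow from the definition of $\Psi$.
So we may assume that $s/\rho$ is small and that $\vartheta=\omega/(8n)$.

1. Put $e(r)=[Z]_r+Y(y)$. For $r\le\rho$, we have
$r[\nabla H]_r\le r^{1/4}Y\le(r/\rho)^\omega Y$. By Lemma~\ref{lLayer}
and~\eqref{eqEps}, for dyadic $r\le\rho$ and $s\le r/32$,
\begin{align}
e(s)&\le C_1\bigl(1+(r/s)^{n/2}(r/\rho)^\omega\bigr)e(r),\label{eqIt1}\\
\osc(s)&\le C_1\bigl((s/r)^{1/2}+(r/s)^{n/2}(r/\rho)^\omega\bigr)e(r).\label{eqIt2}
\end{align}
Fix $\theta=2^{-j}\le1/32$ with $2C_1\le\theta^{-\omega/(4n)}$. By~\eqref{eqIt1},
$e(\theta r)\le\theta^{-\omega/(4n)}e(r)$ as soon as
$(r/\rho)^\omega\le\theta^{n/2}$. Iteration gives
$$
e(r)\le C(r/\rho)^{-\omega/(4n)}\Psi\qquad(r\le\rho).
$$

2. Given $s$, choose a dyadic $r$ for which $s/r$ and $(r/\rho)^{\omega/n}$ differ
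by a factor of at most $4$. Since $s/\rho$ is small, $32s\le r\le\rho$. Also
$s/\rho\ge c(r/\rho)^2$. Now~\eqref{eqIt2} yields
$$
\osc(s)\le C(r/\rho)^{\omega/(2n)}e(r)\le C(r/\rho)^{\omega/(4n)}\Psi
\le C(s/\rho)^{\vartheta}\Psi .
$$

3. It suffices to estimate $[Z]_s$ for dyadic $s$. Let $I$ be the set of those $k$
for which $G_k$ meets $Q_s$. If $k\in I$ and $2s\le r\le\rho$, then
$|Q_r\cap G_k|\ge c|Q_r|$. Let $z(r)$ be the vector formed by the means of
$\Theta_k(U)$ over $Q_r\cap G_k$, $k\in I$. Then $|z(\rho)|\le C[Z]_\rho$ and
$|z(r/2)-z(r)|\le C\osc(r)$ for $4s\le r\le\rho$. Summing over dyadic $r$ and using
step~2, we get $|z(2s)|\le C\Psi$. Finally, by~\eqref{eqRecover},
$[Z]_s\le C\osc(2s)+C|z(2s)|\le C\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thModel}$]
1. By~\eqref{eqTau}, we can choose a small $\vartheta\in(0,\omega/(8n)]$ and then
$q\in(1,2)$ so close to $1$ that
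$$
(1-\vartheta)q<1,\qquad\frac{\vartheta+1/2}{1/q-1/p}<1-2\tau,\qquad
\frac{\vartheta}{1/q-1/2}<1-2\tau .
$$
H\"older's inequality, \eqref{eqRho}, and~\eqref{eqXY} then give
\begin{equation}\label{eqPsi}
\|\rho^{-\vartheta}\Psi\|_{L_q(S_i)}\le CK^C\|F\| .
\end{equation}

2. Let $S=\bigcup_iS_i$ and $d(x)=\dist(x,S)$. Suppose that $0<d=d(x)<r_*$, and let
$y\in S_i$ be a nearest point of $S$. Then $x=y\pm d\,\nu(y)$, and the ball
$B=B_d(x)$ lies in $Q_{2d}$. The set $I(\cdot)$ is constant on $B$. If $Z^0$ is the
mean of $Z$ over $B$, then~\eqref{eqRecover} implies
$$
[Z-Z^0]_B\le C\osc(2d).
$$
In $B$, the components $U_k$ with $k\in I(x)$ solve a system without constraints,
and the other components vanish. Subtract from $U$ the polynomial whose $m$th
derivatives are $Z^0$. This changes $H$ by a function with Lipschitz constant at
most $C|Z^0|$. Lemmas~\ref{lAppInterior} and~\ref{lDecay} and the bound
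$[\nabla H]_B\le Cd^{-3/4}Y(y)$ yield
$$
[\nabla Z]_{B_{d/2}(x)}\le C\bigl(d^{-1}\osc(2d)+[Z]_{2d}+[\nabla H]_B\bigr)
\le Cd^{\vartheta-1}\rho(y)^{-\vartheta}\Psi(y).
$$
The maps $(y,t)\mapsto y+t\nu(y)$ have bounded Jacobians. Hence, by Fubini's
theorem,
\begin{align*}
\int_{0<d<r_*/2}|\nabla Z|^q\,dx
&\le C\int_{0<d<r_*}[\nabla Z]_{B_{d(x)/2}(x)}^q\,dx\\
&\le C\sum_i\int_{S_i}(\rho^{-\vartheta}\Psi)^q\,dS\int_0^1t^{(\vartheta-1)q}\,dt
\le CK^C\|F\|^q .
\end{align*}
On the set $\{d\ge r_*/2\}$, Lemma~\ref{lAppInterior} bounds the $L_2$-norm of
$\nabla Z$ by $Cr_*^{-1}\|F\|$. The support of $Z$ has measure at most $CK$.
Therefore
$$
\|\nabla Z\|_{L_q(\bbR^n\setminus S)}+\|\nabla Z\|_{L_1(\bbR^n\setminus S)}
\le CK^C\|F\| .
$$

3. Put $\eta_s=\min\{1,\max\{0,d/s-1\}\}$. As $s\to0$, we have $\eta_sZ\to Z$ in
$L_1$. By Fubini's theorem and Lemma~\ref{lDecay},
$$
\int|\nabla\eta_s|\,|Z|\,dx\le\frac1s\int_{d<2s}|Z|\,dx
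\le C\sum_i\int_{S_i}[Z]_{3s}\,dS\le C\sum_i\int_{S_i}\Psi\,dS .
$$
In view of~\eqref{eqPsi} and step~2,
$\|\nabla(\eta_sZ)\|_{L_1}\le CK^C\|F\|$ uniformly in $s$. By Lemma~\ref{lAppBV},
$Z$ has bounded variation, with the same bound. Outside $\bigcup_k\partial G_k$, we
have $Z\in W^1_{\rm loc}$ by Lemma~\ref{lAppInterior}. On $\bigcup_k\partial G_k$,
the derivative of $Z$ has a density with respect to $dS$, again by
Lemma~\ref{lAppBV}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thMain}$]
By Lemma~\ref{lApprox}, $u=u_1+\sum_{N\ge1}(u_{N+1}-u_N)$ in $W^m(\bbR^n)$.
Theorem~\ref{thModel} applies to $u_1$ and, by part~2 of that lemma, to all the
differences, with the same $q$. It gives
$$
\partial^\alpha(u_{N+1}-u_N)=v_\alpha^N\,dx+j_\alpha^N\,dS|_{\Sigma_{N+1}},\qquad
\|v_\alpha^N\|_{L_q}+\int|j_\alpha^N|\,dS\le CN^Ce^{-\sigma N}E .
$$
Summation over $N$ completes the proof.
\end{proof}

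\subsection{Taylor Expansions}

The jumps of $\nabla^mu$ may be dense, but they decay so fast that they are not
seen from most points. Let $\Sigma^*$ be the set of all $x$ such that, for some
$\varepsilon>0$, the inequality $\dist(x,\Sigma_N)\le e^{-\varepsilon N}$ holds for
infinitely many $N$.

\begin{theorem}\label{thTaylor}
The set $\Sigma^*$ has Hausdorff dimension $n-1$. Suppose that all derivatives of
the coefficients are bounded, $f\in C^\infty(\overline G)$, and $u$ is a
generalized solution of~\eqref{eqProblem}. Then for every $x\in G\setminus\Sigma^*$
and every $k$ there is a polynomial $\pi$ of degree at most $k$ such that
$[u-\pi]_{B_r(x)}=o(r^k)$ as $r\to0$.
\end{theorem}
\begin{proof}
1. The $e^{-\varepsilon N}$-neighborhood of $\Sigma_N$ is covered by
$CN^\varkappa e^{\varepsilon N(n-1)}$ balls of radius $e^{-\varepsilon N}$, and
$\sum_NN^\varkappa e^{\varepsilon N(n-1-s)}<\infty$ for $s>n-1$. It suffices to
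consider countably many $\varepsilon$, and $\Sigma^*\supset\partial G$. This proves
the first assertion.

2. Fix $x$ and $k$, and put $k_1=k+1+n/2$. For small $r$, let $N$ be the least
integer with $e^{-\sigma N}\le r^{k_1}$, and let $d=r^{1/(4k_1)}$. Since
$x\notin\Sigma^*$, the ball $B=B_d(x)$ does not meet $\Sigma_N$ if $r$ is small
enough. Let $I=\{g\in\Gamma_N:B\subset G-g\}$, and let $\cV'\subset\cV_N$ consist
of the vectors with components in $\Wo^m(B)$ for $g\in I$ and zero otherwise.

By Friedrichs' inequality, $\bb$ and $\bb_\varphi$ remain coercive on $\cV'$ when
the term with $\lambda$ is dropped. Define $\bu'$ and $\bu''$ as in the proof of
Lemma~\ref{lApprox}, and let $w\in\cV'$ solve $\ba(w,V)=-\ba(\bu'',V)$ for
$V\in\cV'$. As in that proof, $\|e^\varphi w\|_m\le CN^{\varkappa/2}$.

By~\eqref{eqLift}, the components of $\bu'-w$ with $g\in I$ solve in $B$ a system
with the smooth right-hand sides $f(\cdot+g)$. Lemma~\ref{lAppInterior} gives
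$|\nabla^{k+1}(u-w_0)|\le CN^{\varkappa/2}d^{-k_1}$ in $B_{d/2}(x)$. Let $\pi_r$ be
the Taylor polynomial of $u-w_0$ at $x$ of degree $k$. Then
$$
[u-\pi_r]_{B_r(x)}\le CN^{\varkappa/2}\bigl(r^{k+1}d^{-k_1}+r^{-n/2}e^{-\sigma N}\bigr)
\le Cr^{k+1/2}.
$$
It follows that the derivatives of order $j\le k$ of $\pi_r-\pi_{r/2}$ at $x$ are
$O(r^{k+1/2-j})$. So the polynomials $\pi_{2^{-i}}$ converge to a polynomial $\pi$,
and $[u-\pi]_{B_r(x)}=O(r^{k+1/2})$.
\end{proof}

\section{Problems with Nonlocal Boundary Conditions}\label{secNonlocal}

Let $Ru(x)=\sum_{h\in M}\gamma_hu(x+h)$, where $\gamma_h\in\mathbb C$, and put
$\gamma_h=0$ for $h\notin M$. Let $R_G$ be the operator in $L_2(G)$ which extends a
function by zero, applies $R$, and restricts the result to $G$.

\begin{condition}\label{condR}
There is $c>0$ such that $\Re(R_Gv,v)_{L_2(G)}\ge c\|v\|_0^2$ for all
$v\in L_2(G)$.
\end{condition}

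Put $I(x)=\{g\in\Gamma:x+g\in G\}$. For $I\subset\Gamma$, consider the matrix
$R_I=(\gamma_{g'-g})_{g,g'\in I}$. Suppose that every finite subset of $I$ lies in
some $I(x)$. Testing Condition~\ref{condR} with combinations of small disjoint
translates of one function, we obtain $\Re R_I\ge c$ in $\ell_2(I)$. Hence there
are $\varsigma>0$ and $\theta<1$, independent of $I$, such that
\begin{equation}\label{eqNeumann}
\|1-\varsigma R_I\|\le\theta,\qquad
R_I^{-1}=\varsigma\sum_{k\ge0}(1-\varsigma R_I)^k,
\end{equation}
and the same holds for $R_G$. The $(g,g')$ entry of the $k$th term vanishes if
$\ell(g-g')>k$. Thus $|(R_I^{-1})_{gg'}|\le C\theta^{\ell(g-g')}$, and $R_I^{-1}$
also inverts $R_I$ on vectors that grow polynomially in $\ell(g)$.

For $y\in\partial G$ and $g\in I(y)$, set
$b_g(y)=\sum_{h\in I(y)}\gamma_h(R_{I(y)}^{-1})_{hg}$. Consider the nonlocal
problem
\begin{gather}
Pw\equiv\sum_{|\alpha|,|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha
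(p_{\alpha\beta}\,\partial^\beta w)=f\quad\text{in }G,\label{eqP}\\
\partial^\alpha w(y)=\sum_{g\in I(y)}b_g(y)\,\partial^\alpha w(y+g)\qquad
(y\in\partial G,\ |\alpha|\le m-1),\label{eqB}
\end{gather}
where the coefficients $p_{\alpha\beta}$ are bounded and Lipschitz. For
$w\in W^m(G)$, the series in~\eqref{eqB} converges in $L_2(\partial G)$, because
$|b_g|\le C\theta^{\ell(g)}$ and the traces of an extension of $w$ on the surfaces
$\partial G+g$ are uniformly bounded. Denote by $W_R^m(G)$ the closed subspace of
$W^m(G)$ defined by~\eqref{eqB}. A {\em generalized solution} of
problem~\eqref{eqP}, \eqref{eqB} is a function $w\in W_R^m(G)$ that
satisfies~\eqref{eqP} in the sense of distributions. For the rectangle and the
operator $R$ from the beginning of the Introduction, conditions~\eqref{eqB} with
$m=1$ are exactly those in~\eqref{eqBS}.

For finite orbits, results of the following kind are due to
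Skubachevskii~\cite{SkBook}; see also~\cite{Iv19b}.

\begin{lemma}\label{lIso}
Under Condition~$\ref{condR}$, the operator $R_G$ maps $\Wo^m(G)$ isomorphically
onto $W_R^m(G)$.
\end{lemma}
\begin{proof}
1. Let $m=1$. We identify a function $w\in W^1(\bbR^n)$ with its Lebesgue values.
The series $\sum_g(1+\ell(g))^{-\varkappa-1}|w(y+g)|^2$ is integrable over
$\partial G$. So, for $dS$-a.e.\ $x\in\Sigma$, all the values $w(x+g)$ exist and
grow at most polynomially in $\ell(g)$.

Let $u\in\Wo^1(G)$ and $w=Ru$. For a.e.\ $y\in\partial G$, we have $u(y+g)=0$
whenever $g\notin I(y)$. Hence
$(u(y+g))_{g\in I(y)}=R_{I(y)}^{-1}(w(y+g))_{g\in I(y)}$. Substituting this into
$w(y)=\sum_h\gamma_hu(y+h)$, we obtain~\eqref{eqB}.

2. Conversely, let $w\in W_R^1(G)$. Put $u=R_G^{-1}w$, extend $u$ by zero, and
extend $w$ to a function from $W^1(\bbR^n)$. By~\eqref{eqNeumann},
$$
u(x)=\varsigma\sum_{k\ge0}\sum_{g\in\Gamma_k}c_{kg}(x)\,w(x+g).
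$$
Here $c_{kg}(x)$ is the $(0,g)$ entry of $(1-\varsigma R_{I(x)})^k$, understood as
zero unless $0,g\in I(x)$. It is bounded by $\theta^k$ and depends only on
$I(x)\cap\Gamma_k$. Therefore the $k$th term has variation at most
$C(k+1)^{2\varkappa}\theta^k\|w\|_1$. It follows that $u$ has bounded variation and
that $\nabla u$ is the sum of $R_G^{-1}\nabla w\in L_2$ and of jumps on $\Sigma$.

Let us show that the jumps vanish. At a.e.\ $x\in\Sigma$, all the surfaces
$\partial G-g$ passing through $x$ have a common tangent plane. Let $I^\pm$ be the
set of those $g$ for which $G-g$ has density one at $x$ on the corresponding side
of this plane. Every finite subset of $I^\pm$ lies in $I(\tilde x)$ for some
$\tilde x$ near $x$. The jump of $u$ at $x$ is the difference of the entries with
index $0$ of the vectors
$$
z^\pm=R_{I^\pm}^{-1}\bigl(w(x+g)\bigr)_{g\in I^\pm},
$$
extended by zero to $\Gamma$. Define $z$ in the same way with $I(x)$ in place of
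$I^\pm$. We have $I(x)\subset I^\pm$, and $x+g\in\partial G$ for
$g\in I^\pm\setminus I(x)$. The equality $\sum_h\gamma_hz_{g+h}=w(x+g)$ holds for
$g\in I(x)$ by the definition of $z$. For $g\in I^\pm\setminus I(x)$, it is
condition~\eqref{eqB} at the point $x+g$. Hence $z^+=z=z^-$.

Thus $u\in\Wo^1(G)$ and $\nabla u=R_G^{-1}\nabla w$.

3. For general $m$, apply steps~1 and~2 to the derivatives of order at most $m-1$.
In step~2 this gives, by induction, $\partial^\alpha u=R_G^{-1}\partial^\alpha w$
for $|\alpha|\le m$.
\end{proof}

\begin{theorem}\label{thNonlocal}
Let Conditions~$\ref{condSurf}$ and~$\ref{condR}$ hold, and let the coefficients
$a_{\alpha\beta h}=p_{\alpha\beta}\gamma_h$ satisfy Condition~$\ref{condGarding}$.
\begin{enumerate}
\item The operator $P:W_R^m(G)\to W^{-m}(G)$ is Fredholm of index zero.
\item There is $q>1$ such that every generalized solution of problem~\eqref{eqP},
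\eqref{eqB} with $f\in W^{1-m}(G)$ belongs to $W_q^{m+1}(G)$.
\end{enumerate}
If $P=(-\Delta)^m$, then Condition~$\ref{condGarding}$ follows from
Condition~$\ref{condR}$, and the problem is uniquely solvable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lIso}, the substitution $w=R_Gu$ makes the problem equivalent
to~\eqref{eqProblem}. Assertion~1 follows from Condition~\ref{condGarding} and the
compactness of the embedding of $\Wo^m(G)$ into $L_2(G)$. For $P=(-\Delta)^m$, the
form $\fa(u,u)=(R_G\nabla^mu,\nabla^mu)_{L_2(G)}$ is coercive, which proves the
last statement.

On functions with small support, Condition~\ref{condGarding} is G\aa rding's
inequality for the differential operator $\gamma_0P$. Hence
$w\in W^{m+1}_{\rm loc}(G)$. So the measures $\partial^\alpha w=R\,\partial^\alpha u$,
$|\alpha|=m+1$, have no singular part in $G$. By Theorem~\ref{thMain},
$\partial^\alpha w=Rv_\alpha\in L_q(G)$.
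\end{proof}

\section{Symmetric Equations in Convex Domains}\label{secL2}

A function from $W^{1/2}$ cannot jump across a hypersurface. So, in the scale
$W^{m+s}$, the most one can expect of $u$ in general is every $s<1/2$.

\begin{condition}\label{condSym}
$a_{\alpha\beta h}(x)=\overline{a_{\beta,\alpha,-h}(x+h)}$ for
$|\alpha|=|\beta|=m$ and $h\in M$.
\end{condition}

\begin{theorem}\label{thHalf}
Let $G^0$ be any bounded convex domain containing the origin, and let $M$ be given.
There is a set $T^*\subset(0,\infty)$ of Hausdorff dimension zero, depending only
on $G^0$ and $M$, with the following property. If $G=tG^0$, $t\notin T^*$, and
Conditions~$\ref{condGarding}$ and~$\ref{condSym}$ hold, then every generalized
solution of~\eqref{eqProblem} with $f\in W^{1-m}(G)$ satisfies
$$
\|u\|_{m+s}\le C_sE\qquad(0<s<1/2).
$$
\end{theorem}
\begin{proof}
1. Let $\mathfrak p$ be the Minkowski functional of $G^0$. For a finite nonempty
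set $I\subset\Gamma$, put
$$
t(I)=\min_x\max_{g\in I}\mathfrak p(x+g).
$$
By Helly's theorem, $t(I)=t(I')$ for some $I'\subset I$ with at most $n+1$
elements. So the set $T_N=\{t(I):\varnothing\ne I\subset\Gamma_N\}$ has at most
$CN^{\varkappa(n+1)}$ elements. Let $T^*$ consist of all $t>0$ such that, for some
$\varepsilon>0$, we have $\dist(t,T_N)\le e^{-\varepsilon N}$ for infinitely many
$N$. As in the proof of Theorem~\ref{thTaylor}, $T^*$ has dimension zero. For
$t\notin T^*$, the numbers $\delta_N=\min\{1,\dist(t,T_N)\}$ are positive and
satisfy $\delta_N^{-1}=e^{o(N)}$.

2. Fix $N$, write $\delta=\delta_N$, and choose $c\le1$ with
$B_{4c}(0)\subset G^0$. Let $B=B_{c\delta}(x^0)$ be a ball meeting $G$, and let $I$
be the set of those $g\in\Gamma_N$ for which $G-g$ meets $B$. Then
$\mathfrak p(x^0+g)<t+\delta$ for $g\in I$. Thus $t(I)<t+\delta$, and the
definition of $\delta$ forces $t(I)\le t-\delta$. Consequently, all the domains
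$G-g$, $g\in I$, contain a common ball $B_{4c\delta}(z)$, and $|z-x^0|\le C$. By
convexity, the translation by any vector
\begin{equation}\label{eqCone}
\xi=\theta e,\qquad0\le\theta\le1,\quad|e-(z-x^0)|\le c\delta,
\end{equation}
maps $B\cap(G-g)$ into $G-g$ for all $g\in\Gamma_N$ simultaneously.

3. Write system~\eqref{eqUN} in the form~\eqref{eqReduced}. By
Condition~\ref{condSym}, its principal form $\fb_0$ is Hermitian. Take a real
$\eta\in C_0^\infty(B)$ with $|\nabla^j\eta|\le C_j\delta^{-j}$, and put
$V=\eta U^N$. By Leibniz' formula and one integration by parts,
$$
\|V\|_m\le L,\qquad|\fb_0(V,\psi)|\le L\|\psi\|_{m-1}\quad\forall\psi\in\cV_N,
$$
where $L=C\delta^{-C}N^{\varkappa/2}E$. For $\xi$ as in~\eqref{eqCone}, the function
$V^\xi=V(\cdot-\xi)$ belongs to $\cV_N$, and $\|V^\xi-V\|_{m-1}\le C|\xi|L$. We
have
$$
\fb_0(V^\xi-V,V^\xi-V)=\bigl(\fb_0(V^\xi,V^\xi)-\fb_0(V,V)\bigr)
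-2\Re\fb_0(V,V^\xi-V).
$$
The coefficients are Lipschitz, so the right-hand side is at most $C|\xi|L^2$.
Since $\fb_0(\psi,\psi)\ge c'\|\psi\|_m^2-C\|\psi\|_{m-1}^2$ on $\cV_N$, we obtain
$\|V^\xi-V\|_m^2\le C|\xi|L^2$.

Any vector $\xi$ with $|\xi|\le c\delta$ is the difference of two
vectors~\eqref{eqCone} with $\theta=|\xi|/(c\delta)$. Hence
$\|V^\xi-V\|_m^2\le C\delta^{-1}|\xi|L^2$ for these $\xi$, and the same bound is
obvious for larger ones. It follows that $\|V\|_{m+s'}\le C_{s'}\delta^{-1/2}L$ for
every $s'<1/2$. Using a partition of unity on $G$ with $O(\delta^{-n})$ terms, we
find
$$
\|u_N\|_{m+s'}\le C_{s'}N^{\varkappa/2}\delta_N^{-C}E=e^{o(N)}E .
$$

4. Let $s<s'<1/2$. Interpolation between the last estimate and part~1 of
Lemma~\ref{lApprox} gives
$$
\|u_{N+1}-u_N\|_{m+s}\le e^{-\sigma(1-s/s')N+o(N)}E .
$$
These bounds are summable.
\end{proof}

\section{Loss of Smoothness in Exceptional Domains}\label{secViolation}

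We show that no fixed $q>1$ can be used in Theorems~\ref{thMain}
and~\ref{thNonlocal} and that the set $T^*$ cannot be omitted from
Theorem~\ref{thHalf}.

\begin{theorem}\label{thSharp}
There are a convex domain $G\subset\bbR^2$ with $C^\infty$ boundary and a finite
set $M$ with the following property. Let $m\ge1$, $0<\mu_0<1$, and
$q_0=2/(2-\mu_0)$. Then there are a difference operator $R$ with real constant
coefficients $\gamma_h=\gamma_{-h}$ satisfying Condition~$\ref{condR}$ and a
function $f\in C^\infty(\overline G)$ such that the solution $u\in\Wo^m(G)$ of the
equation $(-\Delta)^mRu=f$ satisfies
$$
u\notin W^{m+\mu_0}(G),\qquad R_Gu\notin W_{q_0}^{m+1}(G),\qquad
(v_\alpha)_{|\alpha|=m+1}\notin L_{q_0}(G).
$$
\end{theorem}
\begin{proof}
1. Let $\Gamma$ be the triangular lattice with unit side, and let $M$ consist of
zero and the six unit vectors of $\Gamma$. Let $y^1,y^2,y^3$ be the vertices of a
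unit triangle of the lattice. Its circumscribed circle has radius $1/\sqrt3$.
Intersect the triangle formed by the tangents to this circle at the points $y^j$
with the concentric disk of radius $0.7$, and round off the corners. This gives a
smooth convex domain $G$ of diameter less than $\sqrt3$ which coincides with a
half-plane near each $y^j$. The directions pointing into these half-planes form
open half-circles $J_1,J_2,J_3$, which cover the unit circle.

Nonzero distances in $\Gamma$ are either $1$ or at least $\sqrt3$. Hence any two
points of an orbit $x+\Gamma$ that lie in $\overline G$ are at distance $1$. In
particular, $\overline G$ contains no lattice points other than $y^j$. For
$\varepsilon>0$, put
$$
Ru(x)=\varepsilon u(x)+\sum_{h\in M}u(x+h).
$$
Every matrix $R_{I(x)}$ has order at most $3$ and equals $\varepsilon+\mathbf E$,
where all entries of $\mathbf E$ are $1$. So Condition~\ref{condR} holds, and
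$R_G^{-1}$ is bounded in every $L_p(G)$.

2. In polar coordinates $(r,\theta)$, we have
$$
(-\Delta)^m\bigl(r^{m-1+\mu}e^{ik\theta}\bigr)=\sigma_\mu(k)\,r^{-m-1+\mu}e^{ik\theta},
\qquad
\sigma_\mu(k)=\prod_{l=0}^{m-1}\bigl(k^2-(m-1+\mu-2l)^2\bigr).
$$
On the space of vectors $\phi=(\phi_1,\phi_2,\phi_3)$ with $\phi_j\in\Wo^m(J_j)$,
consider the Hermitian form
$$
\mathfrak q_\mu(\phi)=\sum_{k\in\mathbb Z}\sigma_\mu(k)
\bigl((\varepsilon+\mathbf E)\hat\phi(k),\hat\phi(k)\bigr),
$$
where $\hat\phi(k)$ are the Fourier coefficients. Since
$\sigma_\mu(k)=k^{2m}+O(1+k^{2m-2})$, the minimum $e(\mu)$ of $\mathfrak q_\mu$ on
the unit sphere of $L_2$ is attained and depends continuously on $\mu\in[0,1]$.

We have $\sigma_0(k)=\prod_l(k-m+1+2l)^2\ge0$. So $\mathfrak q_0(\phi)=0$ only if
$\phi$ is a trigonometric polynomial. Each $\phi_j$ vanishes on an arc, and hence
$e(0)>0$. On the other hand,
$$
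\sigma_{\mu_0}(m-1)=\prod_{l=0}^{m-1}(4l^2-\mu_0^2)<0 .
$$
Take $\phi_j=\chi_je^{i(m-1)\theta}$, where $\chi_j\in C_0^\infty(J_j)$ and
$\sum\chi_j=1$. Then
$\mathfrak q_{\mu_0}(\phi)=\sigma_{\mu_0}(m-1)+O(\varepsilon)$. Fix $\varepsilon$
so small that $e(\mu_0)<0$. Then $e(\mu)=0$ for some $\mu\in(0,\mu_0)$.

Let $\phi\ne0$ be a minimizer for this $\mu$, and let
$\psi=(\varepsilon+\mathbf E)\phi$. The Euler equation reads
$\sigma_\mu(-i\,d/d\theta)\psi_j=0$ on $J_j$. Thus
$\psi_j|_{J_j}\in C^\infty(\overline{J_j})$, and $r^{m-1+\mu}\psi_j(\theta)$ is
annihilated by $\Delta^m$ in the half-plane $\theta\in J_j$.

3. Let $\eta(r)$ be a smooth function with sufficiently small support, equal to $1$
near zero. In polar coordinates centered at $y^j$, put
$u=\eta(r)r^{m-1+\mu}\phi_j(\theta)$ near $y^j$, and put $u=0$ elsewhere. Then
$u\in\Wo^m(G)$, since $\mu>0$. In $G$, the function $Ru$ equals
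$\eta(r)r^{m-1+\mu}\psi_j(\theta)$ near $y^j$ and zero elsewhere. Hence
$f=(-\Delta)^mRu$ vanishes near the points $y^j$ and belongs to
$C^\infty(\overline G)$.

Near at least one of the points $y^j$, the tensor $\nabla^mu$ is a nonzero
homogeneous function of degree $\mu-1$. Its radial derivative is nonzero and
homogeneous of degree $\mu-2$, so it is not in $L_{q_0}$. Moreover,
$\nabla^mu\notin L_p(G)$ for $p=2/(1-\mu_0)$, and therefore
$\nabla^mR_Gu=R_G\nabla^mu\notin L_p(G)$. Both $W^{\mu_0}(G)$ and $W_{q_0}^1(G)$ are
embedded in this $L_p(G)$, which proves the remaining assertions.
\end{proof}

\begin{remark}
Dilate this domain about its center by a factor $t$ close to $1$. The same operator
still satisfies Conditions~\ref{condGarding} and~\ref{condSym}. By
Theorem~\ref{thHalf}, for almost all such $t$ the solutions belong to $W^{m+s}$ for
every $s<1/2$. For $t=1$ they need not belong to $W^{m+\mu_0}$.
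\end{remark}

\appendix
\section{Appendix}

We state the standard facts used above.

\begin{lemma}[Gehring, Giaquinta--Modica; see Chap.~V in~\cite{Giaq}]\label{lAppGehring}
Let $1\le p_0<2<p_1$. There is $\theta=\theta(n,p_0)>0$ with the following
property. Suppose that $z\in L_2(2B_0)$ and $\zeta\in L_{p_1}(2B_0)$ satisfy
$$
[z]_B^2\le\theta[z]_{2B}^2+A\bigl([z]_{2B,p_0}^2+[\zeta]_{2B}^2\bigr)
$$
for all balls $B$ with $2B\subset2B_0$. Then
$[z]_{B_0,p}\le C([z]_{2B_0}+[\zeta]_{2B_0,p_1})$, where $p>2$ and $C$ depend only
on $n$, $p_0$, $p_1$, and $A$.
\end{lemma}

\begin{lemma}[interior estimates; see~\cite{Agmon}]\label{lAppInterior}
Let $B$ be a ball of radius $d\le1$. Let the coefficients of $\fb$ satisfy the
bounds of Definition~$\ref{defModel}$, and let
$\Re\fb_0(V,V)\ge c\|\nabla^mV\|_0^2$ on $\Wo^m(B)^K$. Suppose that
$U\in W^m(B)^K$.
\begin{enumerate}
\item If $\fb_0(U,V)=\int(H,\nabla^mV)\,dx$ for all $V\in\Wo^m(B)^K$, then
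$$
[\nabla^{m+1}U]_{B/2}\le C\bigl(d^{-1}[\nabla^mU]_B+[\nabla H]_B\bigr).
$$
\item If the coefficients and $F$ are smooth and $\fb(U,V)=\int(F,V)\,dx$ for all
$V\in\Wo^m(B)^K$, then
$$
\sup_{B/2}|\nabla^kU|\le C_kd^{-k-n/2}\bigl(\|U\|_{W^m(B)}+\|F\|_{C^{k+n}(B)}\bigr),
$$
where $C_k$ also depends on bounds for the derivatives of the coefficients.
\end{enumerate}
\end{lemma}

The constants here do not depend on $K$, because the proof by difference quotients
uses only Euclidean norms of vectors and operator norms of the coefficients.

\begin{lemma}[see Chap.~3 in~\cite{AFP}]\label{lAppBV}
\begin{enumerate}
\item If $v_j\to v$ in $L_1(\bbR^n)$ and $\|\nabla v_j\|_{L_1}\le A$, then
$\nabla v$ is a measure of total variation at most $A$.
\item The derivative of a function $v$ of bounded variation vanishes on sets of
$dS$-measure zero. Its restriction to a Lipschitz hypersurface with normal $\nu$
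equals $(v^+-v^-)\nu\,dS$, where $v^\pm$ are the one-sided traces.
\item A function from $W^1(\bbR^n)$ has Lebesgue values $dS$-a.e. On any Lipschitz
hypersurface, they coincide $dS$-a.e.\ with both traces.
\end{enumerate}
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, {\it Lectures on Elliptic Boundary Value Problems}, Van
Nostrand, Princeton, 1965.

\bibitem{AgrSel} M. S. Agranovich, A. M. Selitskii, Fractional powers of operators
corresponding to coercive problems in Lipschitz domains, {\it Funct. Anal. Appl.}
{\bf 47} (2013), 83--95.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{AntLeb} A. Antonevich, A. Lebedev, {\it Functional Differential Equations.
I. $C^*$-Theory}, Longman, Harlow, 1994.

\bibitem{BitzSam} A. V. Bitsadze, A. A. Samarskii, On some simple generalizations
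of linear elliptic boundary value problems, {\it Dokl. Akad. Nauk SSSR} {\bf 185}
(1969), 739--740.

\bibitem{CKV} M. Chipot, D. Kinderlehrer, G. Vergara Caffarelli, Smoothness of
linear laminates, {\it Arch. Rational Mech. Anal.} {\bf 96} (1986), 81--96.

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, {\it Comm. Math. Phys.} {\bf 34} (1973),
251--270.

\bibitem{DX} H. Dong, L. Xu, Gradient estimates for divergence form elliptic
systems arising from composite material, arXiv:1903.09914.

\bibitem{Giaq} M. Giaquinta, {\it Multiple Integrals in the Calculus of Variations
and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.

\bibitem{Gur} P. Gurevich, Smoothness of generalized solutions for higher-order
elliptic equations with nonlocal boundary conditions, {\it J. Differential
Equations} {\bf 245} (2008), 1323--1355.

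\bibitem{Iv16} E. P. Ivanova, Elliptic differential-difference equations with
incommensurable shifts of arguments, {\it Eurasian Math. J.} {\bf 7}:3 (2016),
33--40.

\bibitem{Iv19a} E. P. Ivanova, On smooth solutions of differential-difference
equations with incommensurable shifts of arguments, {\it Math. Notes} {\bf 105}
(2019), 140--144.

\bibitem{Iv19b} E. P. Ivanova, Boundary-value problems for differential-difference
equations with incommeasurable shifts of arguments reducible to nonlocal problems,
{\it Contemp. Math. Fundam. Directions} {\bf 65} (2019), 613--622.

\bibitem{Iv23} E. P. Ivanova, Boundary-value problems for differential-difference
equations with finite and infinite orbits of boundaries, {\it Contemp. Math.
Fundam. Directions} {\bf 69} (2023), 664--675.

\bibitem{LN} Y. Y. Li, L. Nirenberg, Estimates for elliptic systems from composite
material, {\it Comm. Pure Appl. Math.} {\bf 56} (2003), 892--925.

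\bibitem{LV} Y. Y. Li, M. Vogelius, Gradient estimates for solutions to divergence
form elliptic equations with discontinuous coefficients, {\it Arch. Ration. Mech.
Anal.} {\bf 153} (2000), 91--151.

\bibitem{Meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of
second order elliptic divergence equations, {\it Ann. Scuola Norm. Sup. Pisa}
{\bf 17} (1963), 189--206.

\bibitem{Muller} M. M\"uller, On elliptic equations involving surface measures,
arXiv:2212.06494.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in
Lipschitz domains, {\it J. Funct. Anal.} {\bf 152} (1998), 176--201.

\bibitem{SkJDE} A. L. Skubachevskii, The first boundary value problem for strongly
elliptic differential-difference equations, {\it J. Differential Equations}
{\bf 63} (1986), 332--361.

\bibitem{SkMs86} A. L. Skubachevskii, Elliptic problems with nonlocal conditions
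near the boundary, {\it Math. USSR-Sb.} {\bf 57} (1987), 293--316.

\bibitem{SkBook} A. L. Skubachevskii, {\it Elliptic Functional Differential
Equations and Applications}, Birkh\"auser, Basel, 1997.

\bibitem{SkUMN} A. L. Skubachevskii, Boundary-value problems for elliptic
functional-differential equations and their applications, {\it Russian Math.
Surveys} {\bf 71} (2016), 801--906.

\end{thebibliography}

\end{document}
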